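\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\<{\langle}
\def\>{\rangle}
\def\tr{\operatorname{tr}}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}

\begin{document}

\title{One-party Codes beyond the Classical Correspondence: Correcting One Third of the Flying Qubits with Few EPR Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-party code protects a message against errors on $n$ transmitted qubits, with the help of EPR pairs whose other halves rest with the receiver. The standard constructions reduce this task to classical coding. With $\gamma n$ pairs and positive rate, their relative distance cannot exceed $1/2+\gamma/4$, and the same limit holds for all entanglement-assisted stabilizer codes. We construct codes of positive rate and any relative distance below $2/3+\gamma/12$, for every $0<\gamma\le1$. An arbitrarily small entanglement rate therefore raises the fraction of exactly correctable errors from $1/4$ to $1/3$. The codes use permutation-symmetric blocks of qubits. Their existence follows from a Gilbert--Varshamov theorem for entanglement-assisted codes that needs no Pauli structure. We show that the distance is optimal for the chosen blocks. As applications we obtain noisy dense coding with linear-time decoding, and entanglement-assisted quantum codes whose distance exceeds that of all stabilizer codes by a constant fraction of the length.
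\end{abstract}

\maketitle

\section{Introduction}

Noise in quantum communication seldom strikes all qubits alike. In dense coding \cite{BW}, one half of each EPR pair stays in the receiver's memory and only the other half crosses the channel. Wen and Long \cite{WL} called these the home and flying qubits, and introduced one-party codes for errors confined to the latter. They turned a binary linear code of length $n$ that corrects $t$ errors into a code on $n$ EPR pairs that corrects $t$ bit flips and $t$ phase flips. In particular, their code corrects any error on $t$ flying qubits.

Two error models must be kept apart. For random Pauli errors, the optimal rate is the entanglement-assisted capacity \cite{BSST}, and a regularized formula is known when entanglement is limited \cite{Shor}. The threshold $t/n\to1/2$ stated in Ref.~\cite{WL} belongs to random errors, since it comes from the rate $1-H(t/n)$. If every error on $t$ qubits must be corrected exactly, the binary Plotkin bound limits those codes to $t/n\le1/4$ at positive rate. This paper concerns exact correction of arbitrary errors on $t$ flying qubits, measured by the distance $d=2t+1$.

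Later work improved the correspondence with classical codes. Quaternary codes reach $d/n\to3/4$ with $n$ pairs. Prasad and Grassl \cite{PG} treated $c<n$ pairs by dense coding on $c$ qubits, direct coding on the others, and a classical code over the resulting mixed alphabet. With $c=\gamma n$, random codes of this kind have positive rate up to
\begin{equation}\label{old}
d/n\to\tfrac12+\tfrac{\gamma}{4}.
\end{equation}
Entanglement-assisted stabilizer codes \cite{Bowen,BDH,LBW,LA} and their codeword-stabilized extension \cite{SHB} do not pass this line (Proposition \ref{p_stab}). Recent progress on the Singleton bound \cite{YPGJS} and on asymptotic rates \cite{MO} requires large local dimension. DeFranco and Nemec \cite{DN} gave short entanglement-assisted codes outside the stabilizer framework, including permutation-invariant ones. To our knowledge, no qubit codes of positive rate were known beyond Eq.~(\ref{old}). Our main result passes it for every $0<\gamma<1$.

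\begin{theorem}\label{t_main}
Let $0<\gamma\le1$ and $0<\delta<\frac23+\frac{\gamma}{12}$. There is $R>0$ such that, for all large $n$, some one-party code on $n$ flying qubits uses at most $\gamma n$ EPR pairs, carries at least $2^{Rn}$ messages, and has distance at least $\delta n$.
\end{theorem}

The codes of Ref.~\cite{WL} thus spend $n$ pairs to correct up to a quarter of the flying qubits, while these codes correct a third with an arbitrarily small fraction of the pairs. No code of positive rate passes $3/4$, however much entanglement it has. Theorem \ref{t_main} closes two thirds of the gap between Eq.~(\ref{old}) and that bound, at every $\gamma<1$.

Several ingredients come from earlier work. Codes in symmetric subspaces go back to Ruskai and Pollatsek \cite{PR}, and the grading of spin errors by degree was studied by Bumgardner \cite{Bum}. We use the description of zero-error codes by operator spaces of Duan, Severini and Winter \cite{DSW}. Greedy constructions for general error spaces without entanglement are due to Knill, Laflamme and Viola \cite{KLV}; see also Ref.~\cite{Weaver}. What is new here is a greedy construction with entanglement, and its application to symmetric blocks.

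Section \ref{s_ex} explains the idea on three qubits. Section \ref{s_blocks} joins many blocks and derives Theorem \ref{t_main} from a general existence theorem. Section \ref{s_gen} proves that theorem and the upper bounds. Sections \ref{s_dense} and \ref{s_qsdc} give the applications.

\section{A simple example: three flying qubits and two EPR pairs}
\label{s_ex}

We first fix the model, which is that of Refs.~\cite{PG,YPGJS}. Alice and Bob share $c$ EPR pairs, in the joint state $|\Phi\>$. To send a message $m\in\{1,\dots,M\}$, Alice applies a channel from her $c$ qubits to $n$ flying qubits. Its Kraus operators $K_{m,i}$ satisfy
\begin{equation}\label{tp}
\sum_i K_{m,i}^\dagger K_{m,i}=I .
\end{equation}
The flying and home qubits are then in a mixture of the vectors $(K_{m,i}\otimes I)|\Phi\>$.

An operator has weight at most $w$ if it is a linear combination of operators that each act on at most $w$ flying qubits. The code has distance $d$ if
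\begin{equation}\label{kl}
\tr\big(K_{m,i}^\dagger E K_{m',i'}\big)=0\qquad\text{for all } m\neq m',\ \text{all } i,i',\ \text{and all $E$ of weight less than } d .
\end{equation}
The trace is $2^c$ times the matrix element of $E\otimes I$ between two code vectors. So errors of weight at most $(d-1)/2$ leave different messages in orthogonal subspaces, and Bob recovers $m$ with certainty by a joint measurement. He can likewise correct any $d-1$ erasures. The rate is $n^{-1}\log_2M$.

Now take three flying qubits and two pairs. The classical correspondence uses dense coding on two qubits and sends a bare bit on the third. Two random words then differ in $\frac34+\frac34+\frac12=2$ positions on average. This average sets the limiting distance when many such groups are used.

Alice can instead place her two qubits in the symmetric subspace of the three flying qubits, which also has dimension four. The 16 linearly independent operators on this subspace split into families of $1$, $3$, $5$ and $7$. As we check below, these families are first reached by errors of weight $0$, $1$, $2$ and $3$. The average weight needed is
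\begin{equation}
\frac{0\cdot1+1\cdot3+2\cdot5+3\cdot7}{16}=\frac{17}{8}>2 .
\end{equation}
The gain arises because errors at different positions act identically within the symmetric subspace, so errors of low weight span few directions. We will show that this larger average again sets the limiting distance.

\section{Joining symmetric blocks}
\label{s_blocks}

Let $\cH_b$ be the symmetric subspace of $b$ qubits. It has dimension $b+1$ and carries the irreducible spin-$b/2$ representation of $SU(2)$. Under conjugation, the operators on $\cH_b$ decompose as $V_0\oplus\dots\oplus V_b$. Here $V_l$ is irreducible of dimension $2l+1$ and is generated by $J_+^l$, where $J_+$ is the collective raising operator. We call $l$ the degree.

Compress the operators of weight at most $l$ to $\cH_b$. The resulting space is invariant under $SU(2)$ and contains $I,J_+,\dots,J_+^l$. Hence it contains $V_0\oplus\dots\oplus V_l$, which has dimension $(l+1)^2$. Conversely, by permutation symmetry it suffices to compress operators on the first $l$ qubits. Since $\cH_b\subset\cH_l\otimes\cH_{b-l}$, only their compressions to $\cH_l$ matter, and these span at most $(l+1)^2$ dimensions. The space is therefore exactly $V_0\oplus\dots\oplus V_l$.

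Divide the flying qubits into blocks of sizes $b_1,\dots,b_r$, and put
\begin{equation}
\cH=\cH_{b_1}\otimes\dots\otimes\cH_{b_r},\qquad N=\dim\cH=\prod_j(b_j+1).
\end{equation}
If each $b_j+1$ is a power of two, then $c=\log_2N$ pairs fill $\cH$. The operators of weight less than $d$ compress to
\begin{equation}\label{S}
\cS=\bigoplus_{l_1+\dots+l_r<d}V_{l_1}\otimes\dots\otimes V_{l_r}.
\end{equation}
Let $L_1,\dots,L_r$ be independent random variables with $\Pr[L_j=l]=(2l+1)/(b_j+1)^2$ for $0\le l\le b_j$. Then
\begin{equation}\label{mu}
\frac{\dim\cS}{N^2}=\Pr\Big[\sum_jL_j<d\Big],\qquad
\mu:=\sum_j\E L_j=\sum_j b_j\left(\frac23+\frac{1}{6(b_j+1)}\right).
\end{equation}
A block of size $b$ contributes more than $2b/3$ to $\mu$, and it costs only $\log_2(b+1)$ pairs. Table \ref{tab} lists some cases.

\begin{table}[h]
\caption{\label{tab}Limiting relative distance for blocks of equal size $b$, and for stabilizer codes with the same number of pairs.}
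\begin{tabular}{lccccc}
\hline
Block size $b$ & 1 & 3 & 7 & 15 & 63\\
\hline\hline
Pairs per flying qubit & $1$ & $2/3$ & $3/7$ & $4/15$ & $2/21$\\
Stabilizer codes & $3/4$ & $2/3$ & $17/28$ & $17/30$ & $11/21$\\
Symmetric blocks & \ $3/4$\ & \ $17/24$\ & \ $11/16$\ & \ $65/96$\ & \ $257/384$\\
\hline
\end{tabular}
\end{table}

In classical coding, errors that occupy a fraction $\epsilon$ of the space leave room for about $1/\epsilon$ codewords. The difficulty here is that the linear conditions (\ref{kl}) must hold exactly together with the quadratic condition (\ref{tp}). Dimension alone cannot ensure this, since a few linear conditions can force all the Kraus operators to annihilate a common vector. We need the errors to be spread evenly.

Let $M_N$ denote the $N\times N$ complex matrices, with inner product $\<X,Y\>=\tr X^\dagger Y$. Call a subspace $\cF\subset M_N$ \emph{$\phi$-thin} if an orthonormal basis $\{F_\alpha\}$ satisfies
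\begin{equation}
\sum_\alpha F_\alpha^\dagger F_\alpha\le\phi N I,\qquad\sum_\alpha F_\alpha F_\alpha^\dagger\le\phi N I .
\end{equation}
Neither sum depends on the basis. Multiplying $\cF$ by a unitary on either side preserves thinness.

\begin{theorem}\label{t_gv}
There is an absolute constant $\kappa>0$ with the following property. Let $N\ge2$ and $\epsilon>0$, and let $\cS\subset M_N$ be $\epsilon$-thin and closed under adjoints. Then there are
\begin{equation}
M\ge\frac{\kappa}{\epsilon\,(\log_2N)^6}
\end{equation}
channels on $\mathbb{C}^N$ whose Kraus operators satisfy $\tr(K_{m,i}^\dagger EK_{m',i'})=0$ for all $E\in\cS$, all $m\neq m'$ and all $i,i'$.
\end{theorem}

The proof is in Sec.~\ref{s_gen}. We first draw the consequences.

The space (\ref{S}) is closed under adjoints. It is also invariant under $SU(2)^r$, which acts irreducibly on $\cH$. By Schur's lemma, both sums in the definition of thinness are multiples of $I$. Taking traces shows that $\cS$ is $\epsilon$-thin with $\epsilon=\dim\cS/N^2$. Apply Theorem \ref{t_gv} and embed $\cH$ in the flying qubits. For $d=\lceil\delta n\rceil$ and $\delta n<\mu$, Hoeffding's inequality \cite{Hoef} applied to Eq.~(\ref{mu}) gives a code of distance $d$ with
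\begin{equation}\label{size}
M\ge\frac{\kappa}{c^6}\exp\left(\frac{2(\mu-\delta n)^2}{\sum_jb_j^2}\right).
\end{equation}

\emph{Proof of Theorem \ref{t_main}.} Choose $0<\gamma'<\gamma$ with $\delta<\frac23+\frac{\gamma'}{12}$. Choose $b=2^a-1$ so large that $a/b\le\gamma-\gamma'$. Use $\lfloor(1-\gamma')n/b\rfloor$ blocks of size $b$, and let each remaining qubit be a block of size one. The number of remaining qubits lies between $\gamma'n$ and $\gamma'n+b$. Therefore
\begin{equation}
c\le(\gamma-\gamma')(1-\gamma')n+\gamma'n+b,
\end{equation}
which is at most $\gamma n$ for large $n$. A block of size one contributes $3/4$ to $\mu$, so $\mu\ge(\frac23+\frac{\gamma'}{12})n$. Also $\sum_jb_j^2\le bn$. By Eq.~(\ref{size}), every rate
\begin{equation}
R<\frac{2}{b\ln2}\left(\frac23+\frac{\gamma'}{12}-\delta\right)^2
\end{equation}
is attained for all large $n$. \hfill$\square$

Shorter messages need far less entanglement. Take $a\ge2$ blocks of size $2^a-1$, and fix $\delta<2/3$. Then Eq.~(\ref{size}) gives $\Omega(\log n)$ message bits at distance $\delta n$, using $a^2\le(\log_2n)^2$ pairs.

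\section{General formalism}
\label{s_gen}

We now prove Theorem \ref{t_gv}, and then bound the distance from above. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $\Pi_\cF$ for the orthogonal projection of $M_N$ onto $\cF$. Let $\theta(\cF,\cG)$ be the largest value of $|\<F,G\>|$ over unit vectors $F\in\cF$ and $G\in\cG$, with the value $0$ if either space is zero. Then $\|\Pi_\cF G\|_2\le\theta(\cF,\cG)\|G\|_2$ for $G\in\cG$, and $\Pi_\cF+\Pi_\cG\le1+\theta(\cF,\cG)$.

For a vector $y$ and the standard basis $\{e_j\}$, expanding $\Pi_\cF$ gives
\begin{equation}\label{partial}
\sum_j\|\Pi_\cF(ye_j^\dagger)\|_2^2=y^\dagger\sum_\alpha F_\alpha F_\alpha^\dagger\,y,\qquad
\sum_j\|\Pi_\cF(e_jy^\dagger)\|_2^2=y^\dagger\sum_\alpha F_\alpha^\dagger F_\alpha\,y .
\end{equation}

\subsection{Estimates for a random unitary}

Let $U$ be a Haar-random unitary in $M_N$. Its second moments are given by $\E|\<W,U\>|^2=\|W\|_2^2/N$.

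\begin{lemma}\label{l_haar}
Let $\Lambda$ be a linear map from $M_N$ to the $p\times p'$ matrices. Suppose that $\E\Lambda(U)\Lambda(U)^\dagger$ and $\E\Lambda(U)^\dagger\Lambda(U)$ both have norm at most $v$. Then $\E\|\Lambda(U)\|\le2\sqrt{v\ln(p+p')}$.
\end{lemma}

\emph{Proof.} Let $G$ have independent complex Gaussian entries of variance $1/N$. It has the same second moments as $U$. The bound for matrix Gaussian series (Theorem 4.1.1 of Ref.~\cite{Tropp}) states that $\E\|\Lambda(G)\|\le\sqrt{2v\ln(p+p')}$.

We pass to $U$ by the comparison of Marcus and Pisier \cite{MP}. The matrix $G$ has the law of $U|G|$ with independent factors, and $\E|G|=\beta I$ by unitary invariance. Since $\E\tr|G|^2=N$ and $\E\tr|G|^4=2N$, H\"older's inequality gives $\beta\ge2^{-1/2}$. Jensen's inequality gives $\beta\,\E\|\Lambda(U)\|\le\E\|\Lambda(G)\|$. \hfill$\square$

Put $\lambda=\ln(2N^3)$, and let $\{E_\alpha\}$ be an orthonormal basis of the $\epsilon$-thin space $\cS$. Given a subspace $\cF$, write $\cT=\cF^\perp$ and define a seminorm by
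\begin{equation}
\nu(X)=\Big\|\sum_\alpha Z_\alpha^\dagger Z_\alpha\Big\|^{1/2}+\Big\|\sum_\alpha Z_\alpha Z_\alpha^\dagger\Big\|^{1/2},\qquad Z_\alpha=\Pi_\cT(E_\alpha X).
\end{equation}
The two terms are the norms of the block column and the block row formed by the $Z_\alpha$. Thinness of $\cS$ gives $\nu(X)\le2\sqrt{\epsilon N}\,\|X\|_2$.

\begin{lemma}\label{l_est}
Let $\cF$ and $\cG$ be $\phi$-thin, and let $\|B\|\le2$. Then

(a) $\E\|\Pi_\cF(UB)\|\le4\sqrt{\phi\lambda}$;

(b) $\E\,\theta(\cF,\cG U)$ and $\E\,\theta(\cF,U\cG)$ are at most $2\sqrt{\phi\lambda}$;

(c) $\E\,\nu(\Pi_\cT(UB))\le8\sqrt{\epsilon N\lambda}$.
\end{lemma}

\emph{Proof.} In each case we bound $v$ and apply Lemma \ref{l_haar}. All matrices involved have $p+p'\le2N^3$.

(a) We have $\E|\<W,\Pi_\cF(UB)\>|^2\le4\|\Pi_\cF W\|_2^2/N$. For a unit vector $y$, sum this over $W=ye_j^\dagger$, or over $W=e_jy^\dagger$. Equation (\ref{partial}) then gives $v\le4\phi$.

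(b) The quantity $\theta(\cF,\cG U)$ is the norm of the matrix with entries $\<F_\alpha,G_\beta U\>$, in orthonormal bases of the two spaces. For a unit vector $G\in\cG$,
\begin{equation}
\sum_\alpha\E|\<F_\alpha,GU\>|^2=\frac1N\sum_\alpha\|G^\dagger F_\alpha\|_2^2\le\phi .
\end{equation}
The same bound holds when a unit vector $F\in\cF$ is fixed and the sum runs over $G_\beta$. Thus $v\le\phi$. For $U\cG$, use $\<F,UG\>=\<FG^\dagger,U\>$ and the other thinness inequality.

(c) Let $X=\Pi_\cT(UB)$. Then $\E|\<W,X\>|^2\le4\|W\|_2^2/N$, and $\<W,Z_\alpha\>=\<E_\alpha^\dagger\Pi_\cT W,X\>$. For any matrices $W$ and $W_\alpha$ it follows that
\begin{align}
\sum_\alpha\E|\<W,Z_\alpha\>|^2&\le\frac4N\sum_\alpha\|E_\alpha^\dagger\Pi_\cT W\|_2^2\le4\epsilon\|W\|_2^2,\label{c1}\\
\E\Big|\sum_\alpha\<W_\alpha,Z_\alpha\>\Big|^2&\le\frac4N\Big\|\sum_\alpha E_\alpha^\dagger\Pi_\cT W_\alpha\Big\|_2^2\le4\epsilon\sum_\alpha\|W_\alpha\|_2^2 .\label{c2}
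\end{align}
Let $C$ be the block column. Summing Eq.~(\ref{c1}) over $W=e_jy^\dagger$ gives $\|\E C^\dagger C\|\le4\epsilon N$. Summing Eq.~(\ref{c2}) over $W_\alpha=y_\alpha e_j^\dagger$, where $\sum_\alpha\|y_\alpha\|^2=1$, gives $\|\E CC^\dagger\|\le4\epsilon N$. For the block row, take $W=ye_j^\dagger$ and $W_\alpha=e_jy_\alpha^\dagger$ instead. Each term of $\nu$ therefore has mean at most $4\sqrt{\epsilon N\lambda}$. \hfill$\square$

\subsection{Adding one message}

We build the channels one at a time. The space $\cF$ will be spanned by all errors applied to the Kraus operators chosen so far, and the next channel must be orthogonal to it. Set
\begin{equation}
k=\lceil\log_2N\rceil+14,\qquad\eta=\frac{1}{100\sqrt k},\qquad\phi=\frac{\eta^2}{81k^2\lambda}.
\end{equation}

\begin{lemma}\label{l_step}
Let $\epsilon\le\phi$, and let $\cF$ be $\phi_0$-thin with $\phi_0\le\phi$. There are $K_1,\dots,K_k\in\cF^\perp$ such that $\sum_iK_i^\dagger K_i=I$ and the space $\cF+\sum_i\cS K_i$ is $(\phi_0+3000k\lambda\epsilon)$-thin.
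\end{lemma}

\emph{Proof.} We construct an approximate channel, correct it to an exact one, and then check thinness.

\emph{Step 1: an approximate channel.} Starting from $Q_0=I$, define for $i=1,\dots,k$
\begin{equation}
B_i=(2Q_{i-1}-I)^{1/2},\qquad X_i=\Pi_\cT(U_iB_i),\qquad Q_i=2Q_{i-1}-X_i^\dagger X_i ,
\end{equation}
with unitaries $U_i$ chosen below. We maintain the bound $\|Q_i-I\|\le5\eta$. Given this bound for $i-1$, the matrix $B_i$ is well defined and $\|B_i-I\|\le10\eta$. In particular $\|B_i\|\le2$.

For a Haar-random $U_i$, consider the sum
\begin{equation}\label{sum}
\|\Pi_\cF(U_iB_i)\|+\theta(\cF,\cS U_i)+\sum_{j<i}\theta(\cS U_j,\cS U_i),
\end{equation}
and add the term $\theta(\cF,U_2U_1^\dagger\cF)$ when $i=2$. By Lemma \ref{l_est}, its mean is at most $(2k+6)\sqrt{\phi\lambda}\le3k\sqrt{\phi\lambda}=\eta/3$. By Markov's inequality and Lemma \ref{l_est}(c), we can fix $U_i$ so that this sum is at most $\eta$ and $\nu(X_i)\le24\sqrt{\epsilon N\lambda}$.

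With this choice $\|X_i-U_iB_i\|\le\eta$. Hence
\begin{equation}
\|X_i-U_i\|\le11\eta,\qquad\|Q_i-I\|=\|B_i^2-X_i^\dagger X_i\|\le4\eta+\eta^2\le5\eta ,
\end{equation}
and the induction continues. The recursion for $Q_i$ telescopes to
\begin{equation}\label{tele}
\sum_{i=1}^k2^{-i}X_i^\dagger X_i=I-\Delta,\qquad\Delta=2^{-k}Q_k,\qquad\|\Delta\|_2\le2^{-13}N^{-1/2}.
\end{equation}

\emph{Step 2: an exact channel.} For Hermitian $H$ and $i=1,2$, put $Y_i=\Pi_\cT(X_iH)$. Define two maps on the Hermitian matrices by
\begin{equation}
\mathcal{L}(H)=\sum_{i=1}^22^{-i}(X_i^\dagger Y_i+Y_i^\dagger X_i),\qquad\mathcal{Q}(H)=\sum_{i=1}^22^{-i}Y_i^\dagger Y_i .
\end{equation}
Since $\|X_i\|\le1.11$, we have $\|\mathcal{Q}(H)\|_2\le\|H\|_2^2$.

The extra term at $i=2$ gives $\theta(U_1^\dagger\cF,U_2^\dagger\cF)\le\eta$. Thus $\sum_{i=1}^2\|\Pi_\cF(U_iH)\|_2^2\le(1+\eta)\|H\|_2^2$, and so $\sum_{i=1}^2\|\Pi_\cT(U_iH)\|_2^2\ge(1-\eta)\|H\|_2^2$. Replacing $U_i$ by $X_i$,
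\begin{equation}
\sum_{i=1}^2\|Y_i\|_2^2\ge\big(\sqrt{1-\eta}-11\sqrt2\,\eta\big)^2\|H\|_2^2\ge\tfrac12\|H\|_2^2 .
\end{equation}
Therefore
\begin{equation}
\<H,\mathcal{L}(H)\>=2\sum_{i=1}^22^{-i}\|Y_i\|_2^2\ge\tfrac14\|H\|_2^2 .
\end{equation}
The real-linear map $\mathcal{L}$ is thus invertible, and its inverse has norm at most $4$ with respect to $\|\cdot\|_2$.

Let $\rho=8\|\Delta\|_2\le2^{-10}N^{-1/2}$. The map $H\mapsto\mathcal{L}^{-1}(\Delta-\mathcal{Q}(H))$ sends the ball $\|H\|_2\le\rho$ into itself, because $\rho/2+4\rho^2\le\rho$. By Brouwer's theorem it has a fixed point. At that point $\mathcal{L}(H)+\mathcal{Q}(H)=\Delta$.

Put $X_i'=X_i+Y_i$ for $i=1,2$, and $X_i'=X_i$ otherwise. By Eq.~(\ref{tele}), the matrices $K_i=2^{-i/2}X_i'\in\cT$ satisfy $\sum_iK_i^\dagger K_i=I$ exactly. Since $k\le8N$, we also have $\|Y_i\|_2\le1.11\rho\le\eta$. Hence
\begin{equation}\label{final}
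\|X_i'-U_i\|\le12\eta,\qquad\nu(X_i')\le26\sqrt{\epsilon N\lambda}.
\end{equation}

\emph{Step 3: thinness.} Let $A_1,\dots,A_k\in\cS$ with $\sum_i\|A_i\|_2^2=1$, so that $\sum_i\|A_i\|_2\le\sqrt k$. The bound on the sum (\ref{sum}) gives
\begin{equation}
\Big\|\sum_iA_iU_i\Big\|_2^2\ge1-2\eta\sqrt k=0.98,\qquad\Big\|\Pi_\cF\sum_iA_iU_i\Big\|_2\le\eta\sqrt k=0.01 .
\end{equation}
By Eq.~(\ref{final}), $\|\sum_iA_i(X_i'-U_i)\|_2\le0.12$. Together these give $\|\Pi_\cT\sum_iA_iX_i'\|_2\ge1/2$.

Thus the Gram matrix of the vectors $Z_{\alpha,i}=\Pi_\cT(E_\alpha X_i')$ is at least $I/4$. If $\mathcal{N}$ is their span, then
\begin{equation}
\|\Pi_\mathcal{N}W\|_2^2\le4\sum_{\alpha,i}|\<Z_{\alpha,i},W\>|^2\qquad\text{for every }W .
\end{equation}
By Eq.~(\ref{partial}), $\mathcal{N}$ is thin with parameter $4\sum_i\nu(X_i')^2/N\le3000k\lambda\epsilon$. Finally, $\cF+\sum_i\cS K_i$ is the orthogonal sum of $\cF$ and $\mathcal{N}$, and thinness parameters add in an orthogonal sum. \hfill$\square$

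\emph{Proof of Theorem \ref{t_gv}.} Let $M=\lceil\phi/(3000k\lambda\epsilon)\rceil$. Since $k\le15\log_2N$ and $\lambda\le3\log_2N$, this is at least $\kappa/(\epsilon(\log_2N)^6)$ for an absolute $\kappa>0$. If $M=1$, take the identity channel.

Otherwise $\epsilon<\phi$. Start from $\cF=\{0\}$ and apply Lemma \ref{l_step} $M$ times, enlarging $\cF$ each time. Before each application the thinness parameter is at most $3000(M-1)k\lambda\epsilon<\phi$, as required. Every new Kraus operator is orthogonal to $\cS$ times every Kraus operator of an earlier message. Since $\cS$ is closed under adjoints, this gives the stated condition for both orders of $m$ and $m'$. \hfill$\square$

\subsection{Upper bounds}

Say that a code is of \emph{stabilizer type} if message $m$ produces the state $P_m\omega P_m^\dagger$. Here $\omega$ is a pure or mixed stabilizer state of all $n+c$ qubits, and $P_m$ is a Pauli operator on the flying qubits. This class contains the qubit codes of Refs.~\cite{WL,PG}. It also contains the logical basis states of entanglement-assisted stabilizer and codeword-stabilized codes. The first bound is Plotkin's argument applied to cosets.

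\begin{proposition}\label{p_stab}
A code of stabilizer type satisfies $(1-1/M)\,d\le n/2+c/4$.
\end{proposition}

\emph{Proof.} Choose a pure stabilizer state in the support of $\omega$. Its stabilizers that act trivially on the home qubits form, up to phases, a subspace $\Sigma\subset\mathbb{F}_2^{2n}$. Its dimension is at least $(n+c)-2c=n-c$. Let $x_m\in\mathbb{F}_2^{2n}$ represent $P_m$. Every Pauli operator in $x_m+x_{m'}+\Sigma$ maps a code vector of $m'$ to one of $m$. For $m\neq m'$ it therefore has weight at least $d$.

Choose $\dim\Sigma$ binary coordinates onto which $\Sigma$ projects bijectively. Replace each $x_m$ by the element of $x_m+\Sigma$ that vanishes on them. A qubit with $0$, $1$ or $2$ chosen coordinates now carries at most $4$, $2$ or $1$ different symbols. If it has $i$ chosen coordinates, two independent uniform messages differ there with probability at most $(3-i)/4$. Their mean distance is thus at most $(3n-\dim\Sigma)/4\le n/2+c/4$. It is also at least $(1-1/M)d$. \hfill$\square$

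The next bound shows that the threshold $\mu$ in Eq.~(\ref{size}) cannot be raised for the given blocks. With blocks of size one it applies to every code and gives the limit $3/4$, as in the stabilizer bound of Ref.~\cite{LBW}.

\begin{proposition}\label{p_block}
Suppose that all Kraus operators of a code have range in $\cH_{b_1}\otimes\dots\otimes\cH_{b_r}$. Then $(1-1/M)\,d\le\mu$, for any number of pairs.
\end{proposition}

\emph{Proof.} For a linear map $\mathcal{A}$ on the operators on $\cH$, define
\begin{equation}
[\mathcal{A}]=\frac{1}{2^cM^2}\sum_{m,m',i,i'}\big\<K_{m',i'}K_{m,i}^\dagger,\ \mathcal{A}(K_{m',i'}K_{m,i}^\dagger)\big\> .
\end{equation}
By Eq.~(\ref{tp}), each pair $(m,m')$ contributes $1/M^2$ to $[\mathrm{id}]$. Let $\mathcal{D}_j$ multiply the component of degree $l$ in block $j$ by $l$. For $m\neq m'$, the operator $K_{m',i'}K_{m,i}^\dagger$ is orthogonal to the space (\ref{S}). Hence $\sum_j[\mathcal{D}_j]\ge(1-1/M)d$, and it suffices to prove $[\mathcal{D}_j]\le\E L_j$.

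Put $\Gamma(T)=M^{-1}\sum_{m,i}K_{m,i}^\dagger TK_{m,i}$, so that $\Gamma(I)=I$. For $g\in SU(2)$ acting on block $j$, conjugation by $g$ satisfies $[\mathrm{Ad}_g]=2^{-c}\|\Gamma(g)\|_2^2$. Write $g=\chi(g)I+g_0$, where $g_0$ is traceless on the block.

Average over the heat kernel measure of $SU(2)$ at time $s$, a probability measure invariant under conjugation. The average of $\overline{\chi(g)}g_0$ is traceless and commutes with $SU(2)$, so it vanishes. The average of $[\mathrm{Ad}_g]$ is therefore at least the average of $|\chi(g)|^2$, which is the normalized trace of $\mathrm{Ad}_g$. The average of $\mathrm{Ad}_g$ itself is $e^{-s\mathcal{D}_j(\mathcal{D}_j+1)}$. We conclude that
\begin{equation}
\big[e^{-s\mathcal{D}_j(\mathcal{D}_j+1)}\big]\ge\E\,e^{-sL_j(L_j+1)} .
\end{equation}
The claim follows by integrating with the identity
\begin{equation}
l=\sqrt{l(l+1)+\tfrac14}-\tfrac12=\int_0^\infty\big(1-e^{-sl(l+1)}\big)\frac{e^{-s/4}}{2\sqrt\pi\,s^{3/2}}\,ds .
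\end{equation}
\hfill$\square$

The last bound shows that, for every $\gamma>0$, Theorem \ref{t_main} also passes all codes without entanglement.

\begin{proposition}\label{p_zero}
If $c=0$ and $M\ge3$, then $d\le2n/3$.
\end{proposition}

\emph{Proof.} Take unit code vectors $\psi_1,\psi_2,\psi_3$ of three messages, and let $\Psi$ be their tensor product. The antisymmetrizer on three qubits is zero. At each position, the identity on the three copies is therefore a signed sum of the five other permutations. So $1=\<\Psi|\Psi\>$ is a signed sum of terms $\<\Psi|\pi_1\otimes\dots\otimes\pi_n|\Psi\>$ in which each $\pi_j$ moves at least two copies.

There are six ordered pairs $m\neq m'$. In each term, one of them has $\pi_j(m')=m$ at $n/3$ or more positions. That term has the form $\<\psi_m|E|\psi_{m'}\>$, with $E$ the identity on those positions. If $d>2n/3$, every term vanishes, which is a contradiction. \hfill$\square$

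\section{Application: dense coding with linear-time decoding}
\label{s_dense}

The channels of Theorem \ref{t_gv} act jointly on all of Alice's qubits. Concatenation confines the joint operations to groups of constant size, with an arbitrarily small loss in distance.

We use the codes of Guruswami and Indyk \cite{GI}. For every $\zeta>0$, they give an infinite family of positive rate over a fixed alphabet, with linear-time encoding. A code of length $n_2$ in this family is decoded in linear time from $e$ errors and $f$ erasures whenever $2e+f\le(1-\zeta)n_2$. In particular, its distance exceeds $(1-\zeta)n_2$.

Given $\delta<\frac23+\frac\gamma{12}$, choose a small $\zeta$. By Theorem \ref{t_main}, fix an inner code of length $n_1$ with at most $\gamma n_1$ pairs, one message for each outer symbol, and odd distance $d_1=2t+1\ge\delta n_1/(1-\zeta)$. Let $W_m^j$ be the span of all errors of weight at most $j$ applied to the inner code vectors of $m$, with $W_m^{-1}=\{0\}$. Then $W_m^j\perp W_{m'}^{j'}$ whenever $m\neq m'$ and $j+j'<d_1$.

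\emph{Protocol 1: Dense coding with few EPR pairs}
\begin{enumerate}
\item Alice encodes her message with the outer code. She encodes each outer symbol with the inner code and sends all $n=n_1n_2$ flying qubits.
\item Bob measures each group, with its home qubits, using the projectors onto $W_m^j\ominus W_m^{j-1}$ for $0\le j\le t$. He records the outcome $(m,j)$. The remaining projector is recorded as a blank with $j=d_1/2$.
\item For each $\tau=0,\dots,t$, he erases the groups with $j>\tau$ and runs the outer decoder.
\item He scores each candidate codeword. A group costs $j$ if it is blank or agrees with the candidate, and $d_1-j$ otherwise. He outputs the candidate of least total cost.
\end{enumerate}

Steps 3 and 4 are Forney's generalized minimum distance decoding \cite{Forney}. Suppose that a Pauli error has weight $w$ in some group. A correct or blank outcome requires $w\ge j$, and a wrong outcome requires $w\ge d_1-j$. So if the total weight is at most $\delta n/2$, the true codeword costs at most $\delta n/2\le(1-\zeta)n_2d_1/2$.

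For a threshold uniform in $[0,d_1/2)$, the mean of $2e+f$ is $2/d_1$ times this cost. One of the $t+1$ runs therefore finds the true codeword. The costs of two distinct codewords sum to more than $(1-\zeta)n_2d_1$, so Step 4 selects the true one. For a general error of weight at most $\delta n/2$, every possible outcome is also possible for one of its Pauli terms.

Protocol 1 thus corrects all errors of weight at most $\delta n/2$, with certainty and at positive rate. It uses at most $\gamma n$ pairs, quantum operations of constant size, and linear classical processing time.

\section{Application: quantum states and secure direct communication}
\label{s_qsdc}

Teleportation turns a one-party code into a code for quantum states, as in Grassl's construction \cite{Grassl}. Given $\delta<\frac23+\frac\gamma{12}$, choose $\gamma'<\gamma$ for which Theorem \ref{t_main} still applies, and let $R$ be the resulting rate. Put $s=\lfloor n\min(R/2,\gamma-\gamma')\rfloor$.

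\emph{Protocol 2: Direct transmission of $s$ qubits}
\begin{enumerate}
\item Alice performs the Bell measurements of teleportation on her $s$ input qubits and her halves of $s$ further pairs.
\item She sends the $2s$ outcome bits with the one-party code.
\item Bob decodes the bits and applies the corresponding Pauli corrections.
\end{enumerate}

This is an entanglement-assisted quantum code in the sense of Ref.~\cite{GHW}, where the encoder may be any channel. It has positive rate, uses at most $\gamma n$ pairs, and has distance at least $\delta n$. By Proposition \ref{p_stab}, every entanglement-assisted stabilizer code of positive rate with $\gamma n$ pairs has distance at most $(\frac12+\frac\gamma4+o(1))n$. For every $0<\gamma<1$, general codes therefore exceed all stabilizer codes in relative distance, by any amount below $(1-\gamma)/6$.

The Bell outcomes are uniform and independent of the input. An eavesdropper who takes all the flying qubits learns nothing about that input. Protocol 2 thus also provides secure direct communication at the same error threshold. This statement assumes ideal shared pairs, and we do not analyze their distribution.

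\section{Conclusion}

We have shown that one-party codes are not limited by their correspondence with classical codes. Symmetric blocks store a little entanglement in a form on which errors of low weight span few directions. Theorem \ref{t_gv} converts this count into exact codes. With $\gamma n$ pairs, the best relative distance at positive rate is at least $2/3+\gamma/12$, compared with $1/2+\gamma/4$ for stabilizer codes.

The result has three limitations. At $\gamma=1$ it only recovers the known optimum $3/4$. The guaranteed rate tends to zero with $\gamma$, and the inner code is obtained by an existence proof. Finally, our upper bound matches the construction only for the chosen blocks.

For unrestricted codes and $0<\gamma<1$, the threshold lies between $2/3+\gamma/12$ and $3/4$. Without entanglement it lies between $1/2$ and $2/3$. If the latter value is $1/2$, then the threshold jumps by at least $1/6$ as soon as the entanglement rate becomes positive. We leave both values open.

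\begin{thebibliography}{99}
\bibitem{BW} C. H. Bennett and S. J. Wiesner, Phys. Rev. Lett. \textbf{69}, 2881 (1992).
\bibitem{WL} K. Wen and G. L. Long, \emph{One-party quantum error correcting codes for unbalanced errors: principles and application to quantum dense coding and quantum secure direct communications}, arXiv preprint (September 2006).
\bibitem{BSST} C. H. Bennett, P. W. Shor, J. A. Smolin and A. V. Thapliyal, Phys. Rev. Lett. \textbf{83}, 3081 (1999).
\bibitem{Shor} P. W. Shor, \emph{The classical capacity achievable by a quantum channel assisted by limited entanglement}, arXiv:quant-ph/0402129.
\bibitem{PG} T. Prasad and M. Grassl, \emph{Codes for entanglement-assisted classical communication}, arXiv:2310.19774.
\bibitem{Bowen} G. Bowen, Phys. Rev. A \textbf{66}, 052313 (2002).
\bibitem{BDH} T. Brun, I. Devetak and M.-H. Hsieh, Science \textbf{314}, 436 (2006).
\bibitem{LBW} C.-Y. Lai, T. A. Brun and M. M. Wilde, \emph{Dualities and identities for entanglement-assisted quantum codes}, arXiv:1010.5506.
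\bibitem{LA} C.-Y. Lai and A. Ashikhmin, \emph{Linear programming bounds for entanglement-assisted quantum error-correcting codes by split weight enumerators}, arXiv:1602.00413.
\bibitem{SHB} J. Shin, J. Heo and T. A. Brun, Phys. Rev. A \textbf{84}, 062321 (2011).
\bibitem{YPGJS} Y. Yao, T. Prasad, M. Grassl, S. Jafar and H. Sun, \emph{Space-sharing and Singleton bounds for entanglement-assisted classical coding}, arXiv:2603.08563.
\bibitem{MO} R. Matsumoto and F. \"Ozbudak, \emph{Asymptotically good construction of EAQECC with controlled amount of entanglement}, arXiv:2611.35348.
\bibitem{DN} J. DeFranco and A. Nemec, \emph{Entanglement-assisted codes outside the stabilizer framework}, arXiv:2603.03182.
\bibitem{PR} M. B. Ruskai, Phys. Rev. Lett. \textbf{85}, 194 (2000); H. Pollatsek and M. B. Ruskai, Linear Algebra Appl. \textbf{392}, 255 (2004).
\bibitem{Bum} C. Bumgardner, \emph{Codes in $W^*$-metric spaces: theory and examples}, arXiv:1205.4517.
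\bibitem{DSW} R. Duan, S. Severini and A. Winter, \emph{Zero-error communication via quantum channels, non-commutative graphs and a quantum Lov\'asz theta function}, arXiv:1002.2514.
\bibitem{KLV} E. Knill, R. Laflamme and L. Viola, Phys. Rev. Lett. \textbf{84}, 2525 (2000).
\bibitem{Weaver} N. Weaver, \emph{The ``quantum'' Tur\'an problem for operator systems}, arXiv:1802.07394.
\bibitem{Hoef} W. Hoeffding, J. Amer. Statist. Assoc. \textbf{58}, 13 (1963).
\bibitem{Tropp} J. A. Tropp, \emph{An introduction to matrix concentration inequalities}, Found. Trends Mach. Learn. \textbf{8}, 1 (2015).
\bibitem{MP} M. B. Marcus and G. Pisier, \emph{Random Fourier Series with Applications to Harmonic Analysis} (Princeton University Press, 1981).
\bibitem{GI} V. Guruswami and P. Indyk, \emph{Linear-time encodable/decodable codes with near-optimal rate}, IEEE Trans. Inf. Theory \textbf{51}, 3393 (2005).
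\bibitem{Forney} G. D. Forney, IEEE Trans. Inf. Theory \textbf{12}, 125 (1966).
\bibitem{Grassl} M. Grassl, \emph{Entanglement-assisted quantum communication beating the quantum Singleton bound}, Phys. Rev. A \textbf{103}, L020601 (2021).
\bibitem{GHW} M. Grassl, F. Huber and A. Winter, \emph{Entropic proofs of Singleton bounds for quantum error-correcting codes}, arXiv:2010.07902.
\end{thebibliography}

\end{document}
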